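\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{mech}[2]
{\par\medskip\noindent\begin{minipage}{\linewidth}\hrule\smallskip
\textbf{Mechanism \textsc{#1}}\hfill #2\par\smallskip\hrule\smallskip}
{\par\smallskip\hrule\end{minipage}\par\medskip}

\newcommand{\C}{\mathcal{C}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hd}{\hat d}
\newcommand{\topl}{\mathrm{Top}_\ell}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\parent}{par}
\DeclareMathOperator{\anc}{anc}

\title{One-Query Constant-Distortion Mechanisms for $k$-Committee Election}
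\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric $k$-committee election, $n$ agents rank candidates by distance, and each agent pays
her distance to the nearest of the $k$ elected candidates. Rankings alone do not give bounded
distortion. Pulyassary and Swamy showed that $O(\log k\log n)$ value queries per agent give
constant distortion for the $\topl$ objective, the sum of the $\ell$ largest costs.

We show that \emph{one} query per agent is enough, which is optimal. The queries are
non-adaptive and depend on neither $k$ nor $\ell$. When the agents are themselves the
candidates, our mechanism is deterministic and recovers every distance within a factor of $10$,
so it has distortion $10$ for every monotone norm. For arbitrary candidate sets, the same
construction applied to a random ordering of the agents has constant expected distortion for
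every $k$ and $\ell$, and two queries per agent give distortion $39$ deterministically. In this
general setting, a deterministic one-query mechanism has distortion $\Omega(\log n)$ if its
queries are non-adaptive or do not depend on $k$.
\end{abstract}

\section{Introduction}\label{intro}

Voters usually find it easier to rank candidates than to say how much each candidate is worth
to them. A rule that sees only rankings may, however, choose an outcome whose true cost is far
from optimal. The worst-case ratio between the two costs is called the \emph{distortion} of the
rule~\cite{PR06}. Asking voters a few numerical questions can reduce distortion. Since such
questions are demanding, one would like to ask each voter as few of them as possible.

We consider this tradeoff for \emph{$k$-committee election}. A set $\C$ of $n$ agents and a set
$A$ of candidates lie in an unknown metric space, and each agent ranks the candidates by
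distance. A mechanism sees the rankings and may make \emph{value queries}, each of which asks an
agent for her distance to one candidate. It then elects at most $k$ candidates, and each agent
pays her distance to the nearest one. The $\topl$ objective, also called $\ell$-centrum, adds up
the $\ell$ largest payments. It ranges from $k$-center ($\ell=1$) to $k$-median ($\ell=n$).

Without queries, distortion is unbounded already for $k=3$~\cite{CSV22,PS25}. Pulyassary and
Swamy~\cite{PS25} gave randomized adaptive mechanisms with constant distortion that make
$O(\log k\log n)$ or $\widetilde O(k\log\min\{\ell,n/\ell\})$ queries per agent when $A=\C$. For
general $A$ they obtained the bounds $O(\log k\log n)$ and $O(k\log\ell)$. These are the best
per-agent bounds for $\topl$ that we know of in the literature.

\subsection{Our contributions}

We bring the per-agent query complexity down to one. Our first result concerns $A=\C$, the main
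setting of~\cite{PS25}, where one query per agent reveals the whole metric up to a constant
factor.

\begin{theorem}\label{thm:peer}
Let $A=\C$. There is a deterministic mechanism that makes at most one query per agent,
non-adaptively, and computes a metric $\hd$ with
\[
d(y,z)\le \hd(y,z)\le 10\,d(y,z)\qquad\text{for all }y,z\in\C.
\]
It yields distortion at most $10$ for every $k$ and every monotone norm of the agents' costs.
\end{theorem}

Our main result removes the assumption that $A=\C$.

\begin{theorem}\label{thm:rand}
For arbitrary $A$, there is a randomized mechanism that makes at most one query per agent,
non-adaptively, and has $O(1)$ expected distortion for the $\topl$ objective, for every $k$ and
$\ell$.
\end{theorem}

A second query can replace the randomness.

\begin{theorem}\label{thm:two}
For arbitrary $A$, there is a deterministic mechanism that makes at most two queries per agent,
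in two rounds, and has distortion at most $39$ for every $k$ and every monotone norm.
\end{theorem}

In all three mechanisms the queries depend on neither $k$ nor the objective, so one poll serves
every committee size. The next result shows that Theorem~\ref{thm:rand} needs its randomness.
It also shows that mechanisms of this kind need both the second query and the second round of
Theorem~\ref{thm:two} if they are deterministic.

\begin{theorem}\label{thm:lb}
Let $n=2^L$ with $L\ge4$. Consider deterministic mechanisms for $k$-median with arbitrary $A$.
\begin{enumerate}[(a),nosep]
\item A non-adaptive mechanism with at most $q$ queries per agent has distortion at least
$(L-2)/(4q)$ for $k=L+1$.
\item A mechanism with at most one query per agent, whose queries may be adaptive but do not
depend on $k$, has distortion at least $(L-2)/8$ for some $k$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
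\centering\small
\begin{tabular}{llllll}
\toprule
Setting & Queries per agent & Adaptive & Randomized & Distortion & Reference\\
\midrule
$A=\C$ & $O(\log k\log n)$ & yes & yes & $O(1)$ & \cite{PS25}\\
 & $\widetilde O(k\log\min\{\ell,n/\ell\})$ & yes & yes & $O(1)$ & \cite{PS25}\\
 & $1$ & no & no & $10$ & Theorem~\ref{thm:peer}\\
\midrule
any $A$ & $O(\log k\log n)$ or $O(k\log\ell)$ & yes & yes & $O(1)$ & \cite{PS25}\\
 & $1$ & no & yes & $O(1)$ & Theorem~\ref{thm:rand}\\
 & $2$ & two rounds & no & $39$ & Theorem~\ref{thm:two}\\
\bottomrule
\end{tabular}
\caption{Per-agent query bounds for the $\topl$ objective.}
\end{table}

Each mechanism ends by solving a clustering instance with known distances, and the stated bounds
assume an exact solution. An $\alpha$-approximate solution multiplies them by $\alpha$. For
$\topl$, the $(5+\varepsilon)$-approximation algorithm of~\cite{CS19} makes all three mechanisms
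run in polynomial time. The constant in Theorem~\ref{thm:rand} is about $10^5$, and we have not
optimized it.

\paragraph{Technical overview.}
All three mechanisms use one construction, the \emph{ball tree} (Section~\ref{sec:tree}). Given
an ordering of the agents, it assigns to each agent an earlier agent as her parent. She is then
asked for her distance to her parent's top choice. The candidates that she likes at least as
much as this one form her \emph{ball}.

If each agent simply chose the nearest earlier agent, a long path of short edges could leave the
distance between its ends undetermined. We instead require each ball to be contained in the
parent's ball, a condition that can be checked from the rankings. A single answer then bounds
the diameter of the top choices in an entire subtree. When containment fails, the failure shows
that the two agents are well separated.

The mechanisms differ in the ordering they use.
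\begin{enumerate}[1.,itemsep=0.3ex]
\item \textbf{Arbitrary order (Section~\ref{sec:peer}).} When $A=\C$, the two properties above
determine every distance within a constant factor.

\item \textbf{Sorted order (Section~\ref{sec:two}).} When $A\ne\C$, an agent may be far from all
candidates. Her answer then says little about where her top choice lies, yet many descendants
may depend on it. One more query lets us put such agents last.

\item \textbf{Random order (Sections~\ref{sec:rand} and~\ref{sec:key}).} With one query we cannot
recognize these agents. We show that in a random order, at every distance scale, each of them
spoils the estimates of only $O(1)$ other agents in expectation. The main point is that an agent
who gives a small answer thereby certifies that her ranking is informative at that scale. Her
ranking can then replace the missing answers.
\end{enumerate}

\subsection{Related work}

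Distortion was defined in~\cite{PR06} and carried over to metric preferences
in~\cite{ABEPS18}. For a single winner, the optimal deterministic distortion is
$3$~\cite{GHS20}. Value queries were introduced in~\cite{ABFV21} for non-metric welfare
maximization. In that model, deterministic single-winner rules need $\Theta(\log|A|)$ queries
per agent for constant distortion~\cite{CF24,AFV26}.

For committees, several papers bound the \emph{total} number of queries. When $A=\C$, Burkhardt
et al.~\cite{BCFRSS24} obtain distortion $4$ for $k$-center with $2k$ queries, and Pulyassary and
Swamy~\cite{PS25} obtain constant distortion for $\topl$ with $O(k^2\log^2n\log\ell)$ queries.
Gadekar et al.~\cite{GGTT25} treat $k$-center with group quotas. Fotakis et al.~\cite{FGP25}
treat $A\ne\C$ on the line. Our one-query mechanisms make $n-1$ queries in total, so they do not
replace these bounds when $k$ is small.

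We borrow several ideas. Using linear programming to find a metric that fits the answers, and
passing it to a clustering algorithm, follows the black-box reduction of~\cite{PS25}. The ball
tree is an ordinal relative of cover trees~\cite{BKL06}. Meyerson's facility-location
algorithm~\cite{Mey01} also uses a random order, and it needs only one query per agent once the
opening cost is given~\cite{BCFRSS24,PS25}. It does not enforce a bound of $k$ centers. Moving
agents to their top choices is a standard step~\cite{AZ21,FGP25}. The exchange argument in
Lemma~\ref{lem:count} is modeled on the sampling lemma of Clarkson~\cite{Cla95} and of G\"artner
and Welzl~\cite{GW01}.

\section{Preliminaries}\label{sec:prelim}

Let $d$ be a metric on $\C\cup A$. Throughout, distinct points may be at distance zero. Each
agent $x$ reports a strict ranking $\succ_x$ of $A$, and $a\succeq_xb$ means that $a\succ_xb$ or
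$a=b$. The metric is \emph{consistent} with the rankings: $a\succeq_xb$ implies
$d(x,a)\le d(x,b)$.

Let $t_x$ be the top choice of $x$, let $\rho_x=d(x,t_x)$, and let $\tA=\{t_x:x\in\C\}$. When
$A=\C$, we may assume that $t_x=x$, since moving $x$ to the front of her own ranking preserves
consistency. Our mechanisms elect only members of $\tA$, but are compared with all committees.

A \emph{committee} is a nonempty set $S\subseteq A$ with $|S|\le k$. Its cost vector $d(\C,S)$
has entries $d(y,S)=\min_{a\in S}d(y,a)$. Its cost is $\|d(\C,S)\|$ for a given monotone norm,
and $\OPT$ denotes the minimum cost of a committee.

\begin{definition}
A mechanism has \emph{(expected) distortion} at most $D$ if the (expected) cost of its committee
is at most $D\cdot\OPT$ for all rankings and all metrics consistent with them. It is
\emph{non-adaptive} if it chooses all queries before it sees any answer.
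\end{definition}

Some queries are necessary. For $k=3$ and $A=\C$, Pulyassary and Swamy~\cite{PS25} give two
metrics consistent with the same rankings such that both have $\OPT=0$, but no committee has
cost zero under both. This rules out bounded distortion without queries, also for randomized
mechanisms.

\paragraph{The $\topl$ objective.}
For a nonnegative vector $v$, let $\topl(v)$ be the sum of its $\ell$ largest entries, and write
$s^+=\max\{s,0\}$. We use the standard bound (see~\cite{CS19})
\begin{equation}\label{eq:proxy}
\topl(v)\le \ell\theta+\sum_i(v_i-\theta)^+\qquad\text{for all }\theta\ge0,
\end{equation}
which is an equality when $\theta$ is the $\ell$-th largest entry of $v$.

\section{Computing estimates of the distances}\label{sec:tree}

For an agent $z$ and $a\in\tA$, let $P_z(a)=\{b\in\tA:b\succeq_za\}$ be the prefix of her ranking
that ends at $a$.

\begin{mech}{BallTree}{One non-adaptive query per agent}
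\textbf{Input:} the rankings and an ordering $\pi$ of $\C$.
\begin{enumerate}[1:,nosep]
\item The first agent $o$ is the \emph{root}. Set $B_o=\tA$ and $r_o=\infty$.
\item Process the other agents $z$ in the order $\pi$. Call an earlier agent $x$
\emph{admissible} for $z$ if $P_z(t_x)\subseteq B_x$. Let $\parent(z)$ be an admissible agent
whose top choice $z$ ranks highest, and set $B_z=P_z(t_{\parent(z)})$.
\item For every $z\ne o$, query $r_z=d(z,t_{\parent(z)})$.
\end{enumerate}
\end{mech}

The root is admissible for every other agent, so step~2 is well defined. Steps~1 and~2 use only
the rankings. The \emph{path of $y$} is the sequence $y,\parent(y),\parent(\parent(y)),\dots,o$.

\begin{definition}\label{def:hd}
For $u,v\in\C\cup\tA$, let $\hd(u,v)\in[0,\infty]$ be the supremum of $d'(u,v)$ over all metrics
$d'$ on $\C\cup\tA$ that are consistent with the rankings and agree with all answers received.
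\end{definition}

Each value $\hd(u,v)$ is the optimum of a linear program of polynomial size.

\begin{claim}\label{cl:basic}
\begin{enumerate}[(a),nosep]
\item We have $d\le\hd$, with equality on queried pairs. The function $\hd$ is symmetric,
satisfies the triangle inequality, and is consistent with the rankings.
\item If $a\in B_x$, then $\hd(x,a)\le r_x$.
\item If $x\ne o$ lies on the path of $y$, then $\hd(t_y,t_{\parent(x)})\le2r_x$. In particular,
$\hd$ is finite on $\tA$.
\end{enumerate}
\end{claim}

\begin{proof}
The true metric is one of the metrics in Definition~\ref{def:hd}, and the remaining properties
in (a) are preserved by pointwise suprema. Part (b) is trivial for the root. For $x\ne o$ and
$a\in B_x$, consistency gives $\hd(x,a)\le\hd(x,t_{\parent(x)})=r_x$. For (c), admissibility gives
$B_z\subseteq B_{\parent(z)}$ for all $z\neq o$, so $t_y\in B_y\subseteq B_x$. Also
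$t_{\parent(x)}\in B_x$. Now apply (b) twice.
\end{proof}

The next lemma says that two agents with large answers cannot be near each other, unless the
earlier one is far from all candidates.

\begin{lemma}\label{lem:sep}
If $x$ precedes $z$, then $\min\{r_x,r_z\}\le2d(x,z)+\rho_x$.
\end{lemma}

\begin{proof}
If $x$ is admissible for $z$, then $r_z\le d(z,t_x)\le d(x,z)+\rho_x$. Otherwise $x\ne o$, and
there is a candidate $a\in P_z(t_x)\setminus B_x$. Agent $x$ ranks $a$ below $t_{\parent(x)}$, so
\[
r_x\le d(x,a)\le d(x,z)+d(z,a)\le d(x,z)+d(z,t_x)\le2d(x,z)+\rho_x.\qedhere
\]
\end{proof}

\section{A one-query mechanism when \texorpdfstring{$A=\C$}{A = C}}\label{sec:peer}

We run \textsc{BallTree} with an arbitrary ordering and return a committee that is optimal under
$\hd$. The analysis rests on the following lemma. We state it for arbitrary $A$ so that it also
applies in Section~\ref{sec:two}.

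\begin{lemma}\label{lem:recon}
Let $y,z\in\C$ and $\mu\ge0$. Suppose that $\hd(x,t_x)\le\mu$ for every agent $x$ on the paths of
$y$ and $z$. Then $\hd(y,t_z)\le10\,d(y,z)+19\mu$.
\end{lemma}

\begin{proof}
All agents $x$ on the two paths have $\rho_x\le\mu$. Put $\lambda=d(y,z)+\mu$, so that $d(y,t_z)$
and $d(z,t_y)$ are at most $\lambda$. Let $u$ be the first agent on the path of $y$ whose ball
contains a candidate $a$ with $t_z\succeq_ya$. Such an agent exists because $t_z\in B_o$. We
claim that
\begin{equation}\label{eq:three}
d(y,t_u)\le\lambda,\qquad \hd(y,t_u)\le4\lambda+3\mu,\qquad \hd(y,t_z)\le4\lambda+4\mu+r_u.
\end{equation}

The first two bounds are clear if $u=y$. Otherwise, let $x$ be the agent on the path of $y$ with
$\parent(x)=u$. By the choice of $u$, agent $y$ ranks every member of $B_x$ above $t_z$. This
includes $t_x$ and $t_u$, so both are within distance $\lambda$ of $y$. This gives the first
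bound, and also
\[
r_x=d(x,t_u)\le\rho_x+d(t_x,y)+d(y,t_u)\le\mu+2\lambda.
\]
By Claim~\ref{cl:basic}(c), $\hd(y,t_u)\le\mu+2r_x\le4\lambda+3\mu$. The third bound follows from
\[
\hd(y,t_z)\le\hd(y,a)\le\hd(y,t_u)+\hd(t_u,u)+\hd(u,a)\le(4\lambda+3\mu)+\mu+r_u.
\]

Define $u'$ in the same way with $y$ and $z$ exchanged. It satisfies the corresponding version
of~\eqref{eq:three}. If $u=u'$, then
\[
\hd(y,t_z)\le\hd(y,t_u)+\hd(t_u,z)+\hd(z,t_z)\le8\lambda+7\mu.
\]
If $u\ne u'$, then $d(u,u')\le2(\mu+\lambda)+d(y,z)=3\lambda+\mu$, and Lemma~\ref{lem:sep} gives
$\min\{r_u,r_{u'}\}\le6\lambda+3\mu$. By the third bound in~\eqref{eq:three}, one of $\hd(y,t_z)$
and $\hd(z,t_y)$ is at most $10\lambda+7\mu$. Moreover, $\hd(y,t_z)\le\hd(z,t_y)+2\mu$. So in all
cases $\hd(y,t_z)\le10\lambda+9\mu=10\,d(y,z)+19\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peer}]
Here $t_x=x$ for all $x$, so Lemma~\ref{lem:recon} applies with $\mu=0$ and gives
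$d\le\hd\le10d$. Let $S$ be optimal under $\hd$, and let $T$ be optimal under $d$. Monotonicity of
the norm gives
\[
\|d(\C,S)\|\le\|\hd(\C,S)\|\le\|\hd(\C,T)\|\le10\,\OPT.
\]
The only queries are those in step~3 of \textsc{BallTree}.
\end{proof}

\begin{remark}
Since every distance is approximated, the factor $10$ also holds when committees or assignments
must obey side constraints that do not involve distances, such as quotas or capacities.
\end{remark}

\section{Extension to arbitrary candidate sets}\label{sec:gen}

To apply Lemma~\ref{lem:recon} when $A\ne\C$, we would need to know that the agents on a path are
near their top choices. We first ensure this with an additional query, and then show how to do
without it.

\subsection{Sorted order: two queries per agent}\label{sec:two}

\begin{mech}{SortedTree}{Deterministic, two queries per agent}
\begin{enumerate}[1:,nosep]
\item Query $\rho_x$ for every agent $x$.
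\item Run \textsc{BallTree} with the agents in non-decreasing order of $\rho_x$.
\item Compute $\hd$ from both rounds of answers. Return a committee $S\subseteq\tA$ that minimizes
$\|\hd(\C,S)\|$.
\end{enumerate}
\end{mech}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $T\subseteq A$ be an optimal committee. For $c\in T$, let $z_c$ be an agent nearest to $c$,
and put $T'=\{t_{z_c}:c\in T\}$. Consider an agent $y$ whose nearest member of $T$ is $c$. Write
$z=z_c$ and $D=d(y,c)$. Then $d(z,c)\le D$, so $\rho_y,\rho_z\le D$ and $d(y,z)\le2D$.

Parents precede their children, so every $x$ on the paths of $y$ and $z$ has
$\hd(x,t_x)=\rho_x\le D$. Lemma~\ref{lem:recon} with $\mu=D$ gives $\hd(y,T')\le39\,d(y,T)$.
Therefore
\[
\|d(\C,S)\|\le\|\hd(\C,S)\|\le\|\hd(\C,T')\|\le39\,\OPT.
\]
Each agent is queried once in step~1 and at most once in step~2.
\end{proof}

\subsection{Random order: one query per agent}\label{sec:rand}

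We now leave the values $\rho_y$ unknown. Every committee charges $y$ at least $\rho_y$, so we can
afford to move each agent to her top choice.

\begin{mech}{RandomTree}{Randomized, one query per agent}
\begin{enumerate}[1:,nosep]
\item Run \textsc{BallTree} with a uniformly random ordering $\pi$, and compute $\hd$ on $\tA$.
\item Return a committee $S\subseteq\tA$ that minimizes
$\topl\bigl((\hd(t_y,S))_{y\in\C}\bigr)$.
\end{enumerate}
\end{mech}

Fix an optimal committee $T\subseteq A$. Partition the agents into \emph{clusters} according to
their favorite member of $T$. For $\tau>0$, let $N(\tau)$ be the number of agents $y$ with
$d(y,T)>\tau$. Put $\gamma=5200$.

\begin{theorem}\label{thm:key}
For every $\tau>0$ there is a set $X_\tau\subseteq\C$, depending on $\pi$, such that
$\E|X_\tau|\le11N(\tau)$ and any two agents $y,z\notin X_\tau$ in the same cluster satisfy
$\hd(t_y,t_z)\le\gamma\tau$.
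\end{theorem}

We prove this in Section~\ref{sec:key}, after deducing the distortion bound from it.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
For the analysis, choose a uniformly random agent $z_K$ from each nonempty cluster $K$,
independently of $\pi$. The top choices of these agents form a committee contained in $\tA$. For
$y\in K$, let $\xi_y=\hd(t_y,t_{z_K})$. We have $d(y,S)\le\rho_y+\hd(t_y,S)$ and
$\rho_y\le d(y,T)$. So the choice of $S$ gives
\begin{equation}\label{eq:reduce}
\topl(d(\C,S))\le\OPT+\topl(\xi).
\end{equation}

If $y\in K$ and $\xi_y>\gamma\tau$, then $y$ or $z_K$ lies in $X_\tau$. For fixed $\pi$, we have
$z_K\in X_\tau$ with probability $|K\cap X_\tau|/|K|$. So the expected number of such agents $y$
in $K$ is at most $2|K\cap X_\tau|$. Summing over clusters and averaging over $\pi$, we get
\begin{equation}\label{eq:tail}
\E\,\bigl|\{y:\xi_y>\gamma\tau\}\bigr|\le22N(\tau)\qquad\text{for all }\tau>0.
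\end{equation}
Let $\theta$ be the $\ell$-th largest entry of $d(\C,T)$. By~\eqref{eq:proxy} and~\eqref{eq:tail},
\begin{align*}
\E[\topl(\xi)]
&\le\ell\gamma\theta+\gamma\int_\theta^\infty\E\,\bigl|\{y:\xi_y>\gamma\tau\}\bigr|\,\mathrm d\tau\\
&\le22\gamma\Bigl(\ell\theta+\sum_{y}(d(y,T)-\theta)^+\Bigr)=22\gamma\cdot\OPT.
\end{align*}
By~\eqref{eq:reduce}, the expected distortion is at most $22\gamma+1$. For every $\pi$, the
mechanism makes at most one query per agent, and it does so non-adaptively.
\end{proof}

\begin{remark}
The proof of~\eqref{eq:tail} does not use the optimality of $T$. If step~2 minimizes an $L_p$ norm
or a nonnegative combination of $\topl$ norms, then integrating~\eqref{eq:tail} gives the same
distortion bound for that objective.
\end{remark}

\subsection{Analysis of the random order: Proof of Theorem~\ref{thm:key}}\label{sec:key}

We begin with an outline. The estimates for an agent $y$ can be spoiled by an earlier agent who is
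far from $T$ but whose top choice is near $y$. Agents with no such predecessor will be called
clean. We show that all but a few agents have a small estimated distance to some clean agent
(Lemmas~\ref{lem:count} and~\ref{lem:clean}). We then use the clean agents to connect the members
of each cluster.

Fix $\tau>0$. The following notions do not depend on $\pi$.
\begin{itemize}[nosep]
\item An agent $y$ is \emph{close} if $d(y,T)\le\tau$, and \emph{distant} otherwise. There are
$N(\tau)$ distant agents, and every close agent $y$ has $\rho_y\le\tau$.
\item A distant agent $p$ \emph{threatens} a close agent $y$ if $d(y,t_p)\le7\tau$.
\end{itemize}
The remaining notions always refer to the ordering $\pi$ and its ball tree.
\begin{itemize}[nosep]
\item A close agent is \emph{clean} if she precedes every agent who threatens her.
\item An agent $x$ is \emph{short} if $r_x\le100\tau$, and \emph{long} otherwise. The root is long.
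\item The \emph{anchor} $\anc(y)$ is the first long agent on the path of $y$. It equals $y$ if $y$
is long, and it precedes $y$ otherwise.
\end{itemize}
Finally, let $e(x,y)=\hd(t_x,t_y)/(100\tau)$. This is a metric on the agents.

\begin{claim}\label{cl:rules}
\begin{enumerate}[(a),nosep]
\item Every agent $y$ satisfies $e(y,\anc(y))\le2$.
\item If $x$ is short and $t_u\succeq_xt_w$, then $e(x,u)\le e(x,w)+2$.
\item If $g$ and $g'$ are long and close, and $d(g,g')\le46\tau$, then $g=g'$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is trivial if $y$ is long. Otherwise, apply Claim~\ref{cl:basic}(c) to the short agent on
the path of $y$ whose parent is $\anc(y)$. For (b), we have $\hd(x,t_x)\le r_x\le100\tau$, and so
\[
\hd(t_x,t_u)\le100\tau+\hd(x,t_u)\le100\tau+\hd(x,t_w)\le200\tau+\hd(t_x,t_w).
\]
For (c), if $g\ne g'$, then Lemma~\ref{lem:sep} gives $\min\{r_g,r_{g'}\}\le93\tau$, a
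contradiction.
\end{proof}

For a distant agent $p$, let $E_p(\pi)$ be the list, ordered by $\pi$, of the close agents $w$
such that $p$ threatens $w$ and $w$ precedes all \emph{other} agents who threaten her. The
position of $p$ plays no role in this definition.

\begin{claim}\label{cl:classes}
The list $E_p(\pi)$ has at most one long member. Its short members can be divided into at most two
classes so that $e(w,w')\le8$ whenever $w$ and $w'$ are in the same class.
\end{claim}

\begin{proof}
By Claim~\ref{cl:rules}(c), at most one long close agent lies within distance $15\tau$ of $t_p$.
Call her $g$ if she exists. Any long member of $E_p(\pi)$ equals $g$.

Let $w$ be a short member and $u=\anc(w)$, so that $u$ precedes $w$. If $u=p$ or $d(w,t_u)>7\tau$,
then $t_p\succeq_wt_u$. Parts (a) and (b) of Claim~\ref{cl:rules} then give $e(w,p)\le4$. These
members form the first class.

Otherwise $u\ne p$ and $d(w,t_u)\le7\tau$. Then $u$ is close, because a distant $u$ would threaten
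and precede $w$. Hence $d(u,t_p)\le\tau+7\tau+7\tau$, so $u=g$ and $e(w,g)\le2$. These members
form the second class.
\end{proof}

We next single out a bounded number of members of any list $M$ of agents. One \emph{pass} over a
nonempty list $M$ does the following, breaking ties by position in the list.
\begin{enumerate}[1.,nosep]
\item Mark the first member $x_1$ of $M$. Mark a member $x_2$ of $M$ whose top choice $x_1$ ranks
lowest.
\item Let $M_1$ consist of the members $w$ with $t_{x_1}\succeq_wt_{x_2}$, and let $M_2$ consist
of the others.
\item For each nonempty $M_i$, mark its first member $f_i$. Also mark a member $w_i$ of $M_i$
whose top choice $x_i$ ranks lowest.
\end{enumerate}
Since $f_1=x_1$, a pass marks at most five agents. We make one pass over $M$ and a second pass
over the members that are still unmarked, if there are any. Let $\mathrm{Mark}(M)$ be the set of
agents marked in either pass. It has at most ten members, and it depends only on $M$ and the
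rankings.

\begin{definition}
Let $y$ be a close agent who is not clean, and let $p$ be the first agent in $\pi$ who threatens
her. Let $\pi^{y,p}$ be the ordering obtained from $\pi$ by exchanging $y$ and $p$. We call $y$
\emph{exceptional} if $y\in\mathrm{Mark}(E_p(\pi^{y,p}))$.
\end{definition}

\begin{lemma}\label{lem:count}
The expected number of exceptional agents is at most $10N(\tau)$.
\end{lemma}

\begin{proof}
For fixed $y$ and $p$, the ordering $\pi^{y,p}$ is uniformly random. So the expectation is at most
\[
\sum_{p\text{ distant}}\ \sum_{y\text{ close}}\Pr\bigl[y\in\mathrm{Mark}(E_p(\pi^{y,p}))\bigr]
=\sum_{p\text{ distant}}\E\,\bigl|\mathrm{Mark}(E_p(\pi))\bigr|\le10N(\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:clean}
If $y$ is close and not exceptional, then there is a clean agent $f$ with $d(y,f)\le14\tau$ and
$e(y,f)\le24$.
\end{lemma}

\begin{proof}
If $y$ is clean, take $f=y$. Otherwise, let $p$ be the first agent who threatens $y$, and let
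$M=E_p(\pi^{y,p})$. This list has three properties.
\begin{itemize}[nosep]
\item It contains $y$, because $y$ takes the position of $p$, who precedes all other agents
threatening $y$.
\item Its other members belong to $E_p(\pi)$, because the exchange moves neither them nor any
distant agent other than $p$.
\item Its members before $y$ are clean, because they belong to $E_p(\pi)$ and precede $p$ in $\pi$.
\end{itemize}

Since $y$ is not exceptional, she takes part in both passes over $M$ and is marked in neither. The
two passes mark disjoint subsets of $E_p(\pi)$. By Claim~\ref{cl:classes}, one of them marks only
short agents. Let $x_i,M_i,f_i,w_i$ refer to that pass.

Suppose first that $x_1$ and $x_2$ lie in the same class of Claim~\ref{cl:classes}, so that
$e(x_1,x_2)\le8$. Since $t_y\succeq_{x_1}t_{x_2}$, Claim~\ref{cl:rules}(b) gives $e(x_1,y)\le10$.
The agent $x_1$ comes before $y$ in $M$, so she is clean. Take $f=x_1$.

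Suppose now that $x_1$ and $x_2$ lie in different classes, and let $y\in M_i$. The agent $w_i$
shares a class with $x_j$ for some $j\in\{1,2\}$, so $e(w_i,x_j)\le8$. As $w_i\in M_i$, we have
$t_{x_i}\succeq_{w_i}t_{x_j}$, and Claim~\ref{cl:rules}(b) gives $e(w_i,x_i)\le10$. By the choice
of $w_i$, the agent $x_i$ ranks both $t_y$ and $t_{f_i}$ at least as high as $t_{w_i}$. Applying
Claim~\ref{cl:rules}(b) to $x_i$ gives $e(x_i,y)\le12$ and $e(x_i,f_i)\le12$, so
$e(y,f_i)\le24$. The agent $f_i$ comes before $y$ in $M$, so she is clean. Take $f=f_i$.

In both cases $p$ threatens $y$ and $f$, which gives $d(y,f)\le14\tau$.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:key}]
Let $X_\tau$ consist of the distant agents and the exceptional agents. By Lemma~\ref{lem:count},
$\E|X_\tau|\le11N(\tau)$. Let $y,z\notin X_\tau$ lie in the same cluster. Then $d(y,z)\le2\tau$,
and both $d(y,t_z)$ and $d(z,t_y)$ are at most $3\tau$. We must show that $e(y,z)\le52$.

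If $y$ is long, let $f=y$. If $y$ is short, let $f$ be the clean agent given by
Lemma~\ref{lem:clean}. Put $g=\anc(f)$. In both cases $f$ is close, and
\[
d(y,f)\le14\tau,\qquad e(y,f)\le24,\qquad e(y,g)\le26.
\]
Define $f'$ and $g'$ for $z$ in the same way.

Suppose that $d(f,t_g)>7\tau$. Then $g\ne f$, so $f$ is short, and hence so is $y$. Also
$d(t_f,t_g)>6\tau$, so one of $t_f$ and $t_g$ is at distance more than $3\tau$ from $y$. Agent $y$
ranks $t_z$ above that candidate, and Claim~\ref{cl:rules}(b) gives $e(y,z)\le28$. The same
argument applies if $d(f',t_{g'})>7\tau$.

It remains to treat the case where $d(f,t_g)$ and $d(f',t_{g'})$ are both at most $7\tau$. Here
$g$ is close: either $g=f$, or $g$ precedes the clean agent $f$ and so does not threaten her.
Therefore $d(y,g)\le14\tau+7\tau+\tau=22\tau$. Likewise $g'$ is close and $d(z,g')\le22\tau$. It
follows that $d(g,g')\le46\tau$, and Claim~\ref{cl:rules}(c) gives $g=g'$. Hence
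$e(y,z)\le26+26=52$.
\end{proof}

\section{Lower bounds for deterministic mechanisms}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. The idea is that some distance is measured by only a small
fraction of the agents whom it affects. Moving those agents away from all candidates hides that
distance at little cost.

Take a complete binary tree of height $L$, and place one agent and one candidate at each of its
$n$ leaves. Each agent ranks the candidates by the height of their lowest common ancestor (lca)
with her, lowest first, with ties broken in a fixed way. Let $\lambda$ be a function on the nodes
that is zero at the leaves and non-decreasing toward the root. Choose a number $\rho_y\ge0$ for
each agent $y$, and put $\rho_a=0$ for each candidate $a$. For distinct points $s$ and $s'$, set
\[
d(s,s')=\max\{\lambda(\mathrm{lca}(s,s')),\ \rho_s,\ \rho_{s'}\}.
\]
This is an ultrametric, and it is consistent with the rankings.

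Say that the query $(y,a)$ \emph{probes} the node $\mathrm{lca}(y,a)$. Given a set of queries, let
$Q(v)$ be the set of agents who have a query that probes $v$.

\begin{claim}\label{cl:pair}
If each agent is queried at most $q$ times, then there are sibling nodes $v,v'$ at some height
$h\in\{1,\dots,L-2\}$ such that $J=Q(v)\cup Q(v')$ satisfies $|J|\le q\,2^{h+1}/(L-2)$.
\end{claim}

\begin{proof}
Sum over all sibling pairs at these heights. The numbers $|Q(v)|+|Q(v')|$ add up to at most $qn$,
while the numbers $2^{h+1}$ add up to $(L-2)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
(a) The queries are determined by the rankings and by $k=L+1$. Take $v,v',h,J$ from
Claim~\ref{cl:pair}. Since $h\le L-2$, the nodes $v$ and $v'$ lie in the same half of the tree.
Let $U$ consist of their $L-h$ proper ancestors and $h-1$ internal nodes of the other half, chosen
so that $U$ is closed under taking parents. Deleting these $L-1$ nodes leaves $L$ subtrees, two of
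which are rooted at $v$ and $v'$.

Define the metric $d_v$ by setting $\lambda=n$ on $U$, $\lambda(v)=1$, and $\rho_y=1$ for
$y\in J$, with all other values zero. Define $d_{v'}$ in the same way, with $\lambda(v')=1$ in
place of $\lambda(v)=1$. A query that probes $v$ or $v'$ has answer $1$ under both metrics, and
all other answers also agree. So the mechanism returns the same committee $S$ under both.

If $S$ misses one of the $L$ subtrees, it costs at least $n$ under both metrics. Otherwise, one of
the subtrees at $v$ and $v'$ contains exactly one member of $S$. Say this is $v$. Then the
$2^{h-1}$ agents below one child of $v$ each pay at least $1$ under $d_v$. In either case, $S$
costs at least $2^{h-1}$ under $d_v$. On the other hand, choosing one candidate below each child
of $v$ and one in each of the other $L-1$ subtrees costs $|J|$ under $d_v$. So the distortion is
at least $(L-2)/(4q)$.

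\smallskip
(b) Run the mechanism with all $\rho_y=0$ and with $\lambda=n^{2i}$ at every node of height
$i\ge1$. Apply Claim~\ref{cl:pair} to its queries with $q=1$, and then choose $k=n/2^{h-1}-1$. The
returned committee $S$ misses some subtree of height $h-1$. At least one of $v$ and $v'$, say $v$,
is not the parent of this subtree.

Now lower $\lambda(v)$ to $n^{2h-2}$ and set $\rho_y=n^{2h}$ for $y\in Q(v)$. The only query of an
agent in $Q(v)$ probes $v$, so no answer changes, and the mechanism still returns $S$. This
committee costs at least $2^{h-1}n^{2h}$. Compare it with a committee that has one candidate in
every subtree of height $h-1$ except one child of $v$. That committee costs at most
\[
|J|\,n^{2h}+n\cdot n^{2h-2}=\Bigl(|J|+\frac1n\Bigr)n^{2h}\le\frac{2^{h+2}}{L-2}\,n^{2h}.
\]
So the distortion is at least $(L-2)/8$.
\end{proof}

\section{Conclusions}

One value query per agent is necessary and sufficient for constant expected distortion in
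$k$-committee election under the $\topl$ objective, for arbitrary candidate sets. For
deterministic mechanisms whose queries do not depend on $k$, the required number of queries per
agent is exactly one when $A=\C$ and exactly two in general.

Two questions remain open. We do not know whether a deterministic one-query mechanism can achieve
constant distortion for arbitrary $A$ when its queries are both adaptive and tailored to $k$. We
also do not know the best constants in Theorems~\ref{thm:peer}--\ref{thm:two}.

\begin{thebibliography}{99}\small

\bibitem{ABFV21}
G.~Amanatidis, G.~Birmpas, A.~Filos-Ratsikas, and A.~A. Voudouris.
Peeking behind the ordinal curtain: Improving distortion via cardinal queries.
\emph{Artificial Intelligence}, 296, 2021.

\bibitem{AFV26}
G.~Amanatidis, A.~Filos-Ratsikas, and A.~A. Voudouris.
Optimal query-distortion tradeoffs for matching and voting.
arXiv:2612.16854, 2026.

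\bibitem{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264, 2018.

\bibitem{AZ21}
E.~Anshelevich and W.~Zhu.
Ordinal approximation for social choice, matching, and facility location problems given candidate
positions.
\emph{ACM Transactions on Economics and Computation}, 9(2), 2021.

\bibitem{BKL06}
A.~Beygelzimer, S.~Kakade, and J.~Langford.
Cover trees for nearest neighbor.
In \emph{Proceedings of ICML}, 2006.

\bibitem{BCFRSS24}
J.~Burkhardt, I.~Caragiannis, K.~Fehrs, M.~Russo, C.~Schwiegelshohn, and S.~Shyam.
Low-distortion clustering with ordinal and limited cardinal information.
In \emph{Proceedings of AAAI}, 2024. arXiv:2402.04035.

\bibitem{CF24}
I.~Caragiannis and K.~Fehrs.
Beyond the worst case: Distortion in impartial culture electorates.
arXiv:2307.07350.

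\bibitem{CSV22}
I.~Caragiannis, N.~Shah, and A.~A. Voudouris.
The metric distortion of multiwinner voting.
\emph{Artificial Intelligence}, 313, 2022.

\bibitem{CS19}
D.~Chakrabarty and C.~Swamy.
Approximation algorithms for minimum norm and ordered optimization problems.
In \emph{Proceedings of STOC}, 2019.

\bibitem{Cla95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{Journal of the ACM}, 42(2), 1995.

\bibitem{FGP25}
D.~Fotakis, L.~Gourv\`es, and P.~Patsilinakos.
On the distortion of committee election with 1-Euclidean preferences and few distance queries.
In \emph{Proceedings of AAAI}, 2025. arXiv:2408.11755.

\bibitem{GGTT25}
A.~Gadekar, A.~Gionis, S.~Thejaswi, and S.~Tu.
Fair committee selection under ordinal preferences and limited cardinal information.
arXiv:2512.24934.

\bibitem{GW01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: Analysis and applications in geometric optimization.
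\emph{Discrete \& Computational Geometry}, 25, 2001.

\bibitem{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proceedings of FOCS}, 2020.

\bibitem{Mey01}
A.~Meyerson.
Online facility location.
In \emph{Proceedings of FOCS}, 2001.

\bibitem{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Cooperative Information Agents X}, 2006.

\bibitem{PS25}
H.~Pulyassary and C.~Swamy.
Constant-factor distortion mechanisms for $k$-committee election.
In \emph{Proceedings of AAAI}, 2025. arXiv:2501.19148.

\end{thebibliography}

\end{document}
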